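\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Pa}{\mathrm{Pa}}

\title{Hardness of Learning Sparse Directed Gaussian Graphical Models\\ in the Realizable and Well-Conditioned Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a sparse directed acyclic graph (DAG) can be fitted in polynomial time to data that truly come from a sparse Gaussian DAG model. We prove that it cannot, unless $\mathrm{NP}=\mathrm{RP}$. The result holds for models on $p$ variables with in-degree at most $8$ and covariance matrix arbitrarily close to the identity. It holds even if the learner may use in-degree $p^c$, for a constant $c>0$, and only has to reach total variation distance $1-\exp(-p^c)$. At inverse polynomial accuracy, hardness extends to in-degree $p^{1/2-\alpha}$ for every $\alpha>0$. As a corollary, the in-degree constrained $\ell_0$-penalized likelihood cannot be maximized even approximately on such data. The proof builds on the joint estimation of DAGs with a common ordering. We encode a Boolean formula as a collection of independent Gaussian models, and use small rotations to merge them into one model whose sparse orderings must suit every member of the collection.
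\end{abstract}

\noindent\textbf{Keywords:} structure learning, linear structural equation model, computational complexity, graphical model.

\tableofcontents

\section{Introduction}

Gaussian directed acyclic graph (DAG) models, or linear structural equation models with independent normal errors, are a standard tool for describing dependence among continuous variables. If each of the $p$ variables has a bounded number of parents, the model has $O(p)$ parameters, and the global optimum of the $\ell_0$-penalized likelihood has high-dimensional guarantees~\cite{vdGB,AAZ}. That estimator searches over all orderings of the variables. It is natural to ask whether the search can be avoided in the \emph{realizable} setting, where the data come from a sparse model and any sparse DAG that fits them is an acceptable answer.

The known polynomial-time methods fall into two groups. The first group restricts the graph, by assuming that it is given~\cite{BCGGW} or that it is a forest~\cite{CL}. The second group restricts the parameters so that the graph, or its equivalence class, is identifiable. The usual assumptions are faithfulness~\cite{KB,CM} and equal error variances~\cite{CDW,DKY,SKLP}. Without assumptions of this kind, no polynomial-time method is known.

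The known negative results do not explain this gap. Chickering~\cite{C96} and Dasgupta~\cite{D99} proved hardness of score maximization for discrete data that need not come from the model class. Chickering, Heckerman and Meek~\cite{CHM} proved that minimizing the number of parameters is NP-hard in the large-sample limit, for discrete distributions defined through hidden variables. Bhattacharyya et al.~\cite{BCGM} extended this to a promise version, which asks for an exact representation within an exact parameter budget. As Choo et al.~\cite{CYBC} point out, results of this type do not rule out approximate learning in the realizable setting. For Gaussian models, the sparsest DAG corresponds to the sparsest Cholesky factor~\cite{RU}, and minimizing fill-in is NP-hard~\cite{Y81}. This argument fails for bounded in-degree. In the absence of numerical cancellation, the smallest achievable in-degree is the treewidth of the graph of the precision matrix, and bounded treewidth is recognized in linear time~\cite{B96}.

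In this paper we settle the question in the negative. Given the exact precision matrix of a Gaussian DAG model of in-degree at most $8$, it is NP-hard to find a DAG of in-degree at most $p^c$ that fits the distribution to within total variation distance $1-\exp(-p^c)$. This remains true when all eigenvalues are within any fixed $\delta>0$ of one. To our knowledge, hardness in the realizable Gaussian setting was not previously known for any fixed in-degree, even with no slack in the in-degree or the accuracy.

Our starting point is the framework of Wang, Segarra and Uhler~\cite{WSU}. They consider several Gaussian DAG models that share one ordering, and measure the cost of an ordering by the \emph{union} of the graphs it induces in the individual models. In their work, this lets the evidence from different models accumulate and improves the statistical rate. We use the same principle to accumulate constraints. Each model in our collection is easy to order by itself, but an ordering with a sparse union must satisfy a given Boolean formula. We then turn the collection into a single model by rotating the coordinates that are meant to share a position in the ordering.

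Section~\ref{sec:prelim} fixes notation and describes how a collection of models is merged into one. Section~\ref{sec:construction} gives the encoding of a formula. Section~\ref{sec:results} states the hardness results, and Section~\ref{sec:samples} derives their consequences for estimation from samples. Section~\ref{sec:discussion} lists what remains open. The main proofs are given in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian DAG models and elimination orders}

Let $X\sim\N(0,\Theta^{-1})$ be indexed by a set $V$ of size $p$. For $S\subseteq V$ and $U=V\setminus S$, the precision matrix of $X_S$ is
\[
\Theta^S=\Theta_{SS}-\Theta_{SU}\Theta_{UU}^{-1}\Theta_{US}.
\]
Its quadratic form is obtained by minimizing $x^T\Theta x$ over $x_U$, and its eigenvalues lie between the extreme eigenvalues of $\Theta$. We call the variables in $U$ \emph{eliminated} and those in $S$ \emph{alive}. Two distinct alive variables $v,w$ are \emph{neighbors} if $\Theta^S_{vw}\neq0$.

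An \emph{elimination order} is a listing $\pi=(v_1,\dots,v_p)$ of $V$. We write $U_t=\{v_1,\dots,v_{t-1}\}$ and $S_t=V\setminus U_t$. In the \emph{minimal I-MAP} of $\pi$, the parents of $v_t$ are its neighbors in $\Theta^{S_t}$. The law of $X$ factorizes over this DAG. An elimination order \emph{of a DAG} $\G$ is one that lists each vertex before its parents.

We need a quantitative notion of sparsity. The order $\pi$ is \emph{$(D,\rho)$-sparse} if for every $t$ at most $D$ indices $w\in S_t\setminus\{v_t\}$ satisfy $|\Theta^{S_t}_{v_tw}|\ge\rho$.

\subsection{Fitting a single DAG}

Let $\mathcal{M}(\G)$ be the set of all probability densities $\prod_v Q_v(x_v\mid x_{\Pa_v(\G)})$, Gaussian or not. For $P=\N(0,\Theta^{-1})$, put
\[
\Delta(P,\G)=\inf_{Q\in\mathcal{M}(\G)}\TV(P,Q).
\]
Given $n$ samples, let $\hat\sigma_v^2(\G)$ be the mean squared residual from regressing $X_v$ on its parents. Up to constants, the $\ell_0$-penalized log-likelihood of~\cite{vdGB} is
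\begin{equation}\label{eq:score}
s_n(\G)=-\frac12\sum_{v}\log\hat\sigma_v^2(\G)-\lambda^2|\G|,
\end{equation}
where $|\G|$ is the number of edges. It is maximized under a bound on the in-degree.

We use two standard inequalities for densities~\cite[Lemmas 2.3 and 2.6]{T09}:
\begin{equation}\label{eq:standard}
\int\sqrt{PQ}\le\sqrt{1-\TV(P,Q)^2},\qquad 1-\TV(P,Q)\ge\tfrac12e^{-\KL(P\|Q)}.
\end{equation}

\subsection{Collections of models with a common ordering}\label{sec:collection}

Let $Y^{(1)},Y^{(2)},\dots$ be finitely many independent, centered, nondegenerate Gaussian vectors. Partition the set of all their coordinates into \emph{sites}. A site plays the role of a node shared by several models in~\cite{WSU}. For each site $\sigma$, choose an orthogonal matrix $R_\sigma$ and set $X_\sigma=R_\sigma Y_\sigma$. We call $X$ the \emph{merged model}. To keep the two bases apart, we speak of \emph{coordinates} of $Y$ and \emph{variables} of $X$.

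If sites are eliminated one at a time, the merged model costs no more than the union of the individual graphs.

\begin{lemma}\label{lem:union}
Let the alive set $S$ be a union of sites, and let $\sigma\subseteq S$ be a site. Let $B$ be the union of the other alive sites that contain a neighbor of a coordinate of $\sigma$ in one of the marginals $Y^{(k)}_S$. If the variables of $\sigma$ are eliminated next, in any order, then all their parents in the minimal I-MAP lie in $\sigma\cup B$.
\end{lemma}

\begin{proof}
The precision matrix of $Y_S$ is the direct sum of those of the $Y^{(k)}_S$. Hence $Y_\sigma$ is independent of $Y_{S\setminus(\sigma\cup B)}$ given $Y_B$. The rotations are invertible and act within sites, so the same holds for $X$. Therefore each variable of $\sigma$ is independent of $X_{S\setminus(\sigma\cup B)}$ given $X_B$ and any subset of the other variables of $\sigma$.
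\end{proof}

The converse direction is the main difficulty. An ordering of $X$ may eliminate part of a site and leave the rest for later, and the models then no longer decouple. The rotations below are chosen so that this gives no advantage.

\section{Joint encoding of a formula by multiple Gaussian models}\label{sec:construction}

We reduce from satisfiability of CNF formulas $\varphi$ in which each clause has two or three literals on distinct variables, and each literal occurs at most twice. This problem is NP-complete~\cite{Tovey}. Indeed, starting from 3SAT, one gives each occurrence its own variable and links the copies by a cycle of implications. Let $m$ be the number of variables plus the number of clauses of $\varphi$.

The construction has integer parameters $j\ge15$ and $h\ge3$, from which we set
\begin{equation}\label{eq:params}
a=2^{-j},\qquad K=2^h,\qquad b=\frac aK,\qquad \rho=\frac{a^{4h+3}}{432K}.
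\end{equation}

\subsection{Locks}

Each model in the collection is a \emph{lock}. Its coordinates are of three kinds.
\begin{itemize}
\item The \emph{nodes} of a complete binary tree $T$ with $K^2$ leaves and root $r$. Leaves have height $0$, and the root is at the top, at height $2h$. The $K$ subtrees rooted at height $h$ are called \emph{branches}.
\item A set $H$ of $K$ \emph{hubs}. The $K$ leaves of each branch are labeled bijectively by the hubs.
\item A set $Z$ of \emph{keys}, each with a \emph{gain} $g_z\in\{1,2\}$.
\end{itemize}
The \emph{inputs} of an internal node are the two nodes directly below it, each with weight $a$. The only input of a leaf is its hub, with weight $b$. Let $\xi_u(y)$ be the weighted sum of the inputs of $u$. A lock with integer \emph{target} $\tau$ has density proportional to $e^{-q/2}$, where
\begin{equation}\label{eq:lock}
q(y)=\sum_{u\in T}\big(y_u-\xi_u(y)\big)^2+\sum_{\eta\in H}y_\eta^2+\sum_{z\in Z}y_z^2+2a\,y_r\sum_{z\in Z}g_zy_z+\tau a^2y_r^2 .
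\end{equation}

The first two sums describe a sparse DAG model that can be eliminated from the root downwards. The last term destroys the cancellations that make this possible. Eliminating a key $z$ subtracts $g_z^2a^2y_r^2$, so the cancellations are restored exactly when the squared gains of the eliminated keys add up to $\tau$. We will show that neither the tree nor the hubs can be eliminated cheaply unless this happens.

\subsection{Merging the locks}

The collection for $\varphi$ consists of the following $m$ locks.
\begin{itemize}
\item Each Boolean variable has a lock with two keys of gain $1$ and target $\tau=1$. Two of its hubs are designated as \emph{outputs}.
\item Each clause with $k$ literals has a lock with $k$ keys of gain $1$, $k$ keys of gain $2$, and target $\tau=5k-1$. It has no outputs.
\end{itemize}
Hubs that are not outputs are called \emph{private}. In all cases $\tau\le14$ and $\sum_z g_z^2\le15$.

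For each literal $\ell$ we form two sites.
\begin{itemize}
\item The site $\sigma_\ell$ contains one key of the lock of the variable of $\ell$, and one key of gain $1$ from the lock of each clause containing $\ell$.
\item The site $\sigma^*_\ell$ contains one output of the lock of the variable of $\ell$, and one key of gain $2$ from the lock of each clause containing $\ell$.
\end{itemize}
Every key and output is used once. We pad these sites with independent standard normal coordinates, so that $\sigma_\ell$ has size four when $\ell$ is a negated variable and all other sites just defined have size three. They are rotated by
\[
\frac13\begin{pmatrix}1&2&2\\2&1&-2\\2&-2&1\end{pmatrix}
\qquad\text{or}\qquad
\frac12\begin{pmatrix}1&1&1&1\\1&-1&1&-1\\1&1&-1&-1\\1&-1&-1&1\end{pmatrix},
\]
according to their size. Each tree node and each private hub is a site by itself and is not rotated. No lock has two coordinates in the same site.

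Let $P_\varphi=\N(0,\Theta_\varphi^{-1})$ be the merged model. It has $N$ variables, where $K^2\le N\le4mK^2$. For fixed $j$, the rational matrix $\Theta_\varphi$ is computable in time polynomial in $m$ and $K$.

Every elimination order $\pi$ defines a truth assignment $A(\pi)$. Of two complementary literals, the one whose site $\sigma_\ell$ is completely eliminated first is declared false.

\section{Hardness guarantees}\label{sec:results}

\subsection{Hardness of fitting a sparse DAG}

The next proposition collects the properties of the encoding. It is proved in Appendices~\ref{app:complete} and~\ref{app:sound}.

\begin{proposition}\label{prop:reduction}
Let $D\ge1$ be an integer with $K\ge2D+3$.
\begin{enumerate}
\item[(a)] In operator norm, $\|\Theta_\varphi-I\|\le10a$.
\item[(b)] If $\varphi$ is satisfiable, then $P_\varphi$ factorizes over a DAG of in-degree at most $8$.
\item[(c)] If $\pi$ is $(D,\rho)$-sparse for $\Theta_\varphi$, then $A(\pi)$ satisfies $\varphi$.
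\end{enumerate}
\end{proposition}

The threshold $\rho$ is only polynomially small in $K$, because the tree has logarithmic depth. This allows us to pass from exact sparsity to statistical distance, and gives our main result.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1/2]$ there is $c>0$ for which the following problem is NP-hard. The input is a rational symmetric $p\times p$ matrix $\Theta$ with $\|\Theta-I\|\le\delta$. With $P=\N(0,\Theta^{-1})$, the task is to distinguish between two cases:
\begin{enumerate}
\item[(i)] $P$ factorizes over a DAG of in-degree at most $8$;
\item[(ii)] $\Delta(P,\G)\ge1-\exp(-p^c)$ for every DAG $\G$ of in-degree at most $p^c$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The reduction is deterministic and many-one.

\subsection{The instances in Theorem~\ref{thm:main}}

The hard instances avoid the usual sources of difficulty. They have no hidden variables and no deterministic relations, and their condition number is arbitrarily close to one. In every ordering, all error variances lie in $[(1+\delta)^{-1},(1-\delta)^{-1}]$. The algorithms for equal error variances therefore have no extension to all models whose error variances are equal up to a fixed factor greater than one, unless $\mathrm{NP}=\mathrm{RP}$.

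The instances do rely on exact cancellations, as the tractability of the faithful case~\cite{CM} would lead one to expect. The locks impose conditions of the form ``not before both'' and ``not after all'' on the ordering. Such conditions are familiar from Opatrny's betweenness problem~\cite{O79}. The new ingredient is their realization, with a large gap, in a single well-conditioned Gaussian distribution.

\subsection{Hardness at higher accuracy}

The exponent $c$ in Theorem~\ref{thm:main} is small. If the fit must have inverse polynomial accuracy, the permitted in-degree can be much larger.

\begin{theorem}\label{thm:sqrt}
For every $\delta\in(0,1/2]$ there is $C>0$ such that, for every $\alpha\in(0,1/2)$, the problem in Theorem~\ref{thm:main} remains NP-hard when (ii) is replaced by
\begin{enumerate}
\item[(ii$'$)] $\Delta(P,\G)\ge p^{-C}$ for every DAG $\G$ of in-degree at most $p^{1/2-\alpha}$.
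\end{enumerate}
\end{theorem}

In particular, the smallest in-degree of a DAG over which a given Gaussian distribution factorizes is NP-hard to approximate within a factor $p^{1/2-\alpha}$, for every $\alpha>0$.

\section{Extension to estimation from samples}\label{sec:samples}

We now consider algorithms that receive independent samples, presented to polynomially many binary digits. Fix $\delta$ and $c$ as in Theorem~\ref{thm:main}. Let $\mathcal{P}_p$ be the class of centered Gaussian distributions on $\mathbb{R}^p$ that factorize over a DAG of in-degree at most $8$ and satisfy $\|\Theta-I\|\le\delta$.

\begin{corollary}\label{cor:learn}
Suppose that a randomized algorithm runs in time polynomial in $p$ and has the following guarantee for all large $p$. Given sample access to any $P\in\mathcal{P}_p$, it returns with probability at least $1/2$ a DAG $\G$ of in-degree at most $p^c$ with $\Delta(P,\G)<1-\exp(-p^c)$. Then $\mathrm{NP}=\mathrm{RP}$.
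\end{corollary}

The algorithm only has to output the graph. The corollary therefore covers methods that fit nonlinear or non-Gaussian conditional distributions. It also applies to the penalized likelihood.

\begin{corollary}\label{cor:score}
Let $n=p^4$, $0\le\lambda^2\le1/p$ and $8\le d\le p^c$. Suppose that a randomized polynomial-time algorithm has the following guarantee for all large $p$. Given $n$ samples from any $P\in\mathcal{P}_p$, it returns with probability at least $2/3$ a DAG of in-degree at most $d$ whose score~\eqref{eq:score} is within $p^c/2$ of the maximum over such DAGs. Then $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

The range of $\lambda$ includes the usual choice $\lambda^2\asymp(\log p)/n$. Both corollaries are proved in Appendix~\ref{app:cor}.

\section{Discussion}\label{sec:discussion}

We have shown that sparsity, realizability and good conditioning together do not make Gaussian DAG models learnable in polynomial time. The obstacle is purely computational, and it concerns the DAG representation: the sample covariance matrix estimates the distribution itself from polynomially many samples. The proof transfers the difficulty of finding an ordering common to many models to the problem of ordering a single model.

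Three questions remain open: i) the complexity of the realizable problem for in-degrees $2$ through $7$; ii) whether the exponent $1/2$ in Theorem~\ref{thm:sqrt} can be raised to $1$; and iii) whether a comparable gap holds for the total number of edges, which our argument does not control.

\appendix

\section{Analysis of the reduction}

A satisfying assignment gives an ordering of the sites under which every lock is sparse, and Lemma~\ref{lem:union} transfers this to the merged model (Appendix~\ref{app:complete}). For the converse, we compute the marginal precision matrix of a lock under an arbitrary partial elimination. The rest of the model enters through one scalar at the root. While this scalar is bounded away from zero, the first hub to be eliminated has many neighbors (Appendix~\ref{app:sound}). Appendix~\ref{app:tv} converts a large neighborhood into statistical distance. The remaining subsections choose the parameters.

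\subsection{Proof of Proposition~\ref{prop:reduction}(a) and (b)}\label{app:complete}

\emph{Part (a).} The first two sums in~\eqref{eq:lock} equal $\|(I-W)y_{T\cup H}\|^2$, where $W$ holds the input weights. The weights between tree nodes form a matrix of norm $\sqrt2a$. The weights between leaves and hubs form a matrix of norm $b\sqrt K\le a$. Hence $\|W\|\le5a/2$. The last two terms of~\eqref{eq:lock} have norms at most $\sqrt{15}\,a$ and $14a^2$. The matrix of $q$ is therefore within $5a+7a^2+4a+14a^2\le10a$ of the identity. Direct sums and rotations preserve this bound.

\medskip
\noindent\emph{Part (b).} Fix a satisfying assignment. To \emph{clear} a lock means to eliminate its tree level by level from the root downwards, and then its private hubs. Eliminate whole sites in the following order.
\begin{enumerate}
\item Eliminate $\sigma_\ell$ for every false literal $\ell$.
\item Clear the locks of the Boolean variables.
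\item Eliminate all sites $\sigma_\ell^*$.
\item Take the true literals $\ell$ one at a time. Clear every clause lock whose only alive key lies in $\sigma_\ell$, and then eliminate $\sigma_\ell$.
\end{enumerate}
Every clause has a true literal, so every clause lock is cleared in step 4.

Consider one lock. While its root is alive, the only neighbor of a key $z$ is the root, and eliminating $z$ replaces $y_z^2+2ag_zy_ry_z$ by $-a^2g_z^2y_r^2$. When the lock is cleared, exactly one key $z$ is alive, and it has gain $1$. The squared gains of the eliminated keys then add up to $1$ for a variable lock and to $4k+(k-1)$ for a clause lock. In both cases this is $\tau$. The marginal form is thus
\[
\sum_{u\in T}(y_u-\xi_u(y))^2+\sum_{\eta\in H}y_\eta^2+y_z^2+2a\,y_zy_r .
\]
For any $\kappa$,
\[
\min_{y_u}\big\{(y_u-\xi_u)^2+2\kappa y_zy_u\big\}=2\kappa y_z\xi_u-\kappa^2y_z^2 .
\]
So elimination from the root downwards only creates terms that contain $y_z$. When a node is eliminated, its neighbors are among its inputs and $z$. Once the tree is gone, the only neighbor of a hub is $z$, and eliminating the hub changes only the coefficient of $y_z^2$.

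Lemma~\ref{lem:union} now bounds the numbers of parents. The site of $z$ has at most four variables, and the site of an output has three.
\begin{itemize}
\item An internal node has at most $2+4$ parents, a leaf at most $3+4$, and a private hub at most $4$.
\item A variable in $\sigma_\ell$ has at most three parents in its own site and at most three roots as parents.
\item A variable in $\sigma^*_\ell$ has at most two parents in its own site, at most four in the site of the true literal of its Boolean variable, and at most two roots of clause locks.
\end{itemize}
The in-degree is therefore at most $8$. \qed

\subsection{Proof of Proposition~\ref{prop:reduction}(c)}\label{app:sound}

For a coordinate $z$ in a site $\sigma$ we have $y_z=\sum_{i\in\sigma}R_{iz}x_i$, where $R=R_\sigma$. For a set $U$ of eliminated variables, define
\[
f_z(U)=\sum_{i\in\sigma\cap U}R_{iz}^2 .
\]
All entries of the rotations have absolute value at least $1/3$. Hence $f_z(U)=0$ if and only if no variable of $\sigma$ is eliminated, and $f_z(U)=1$ if and only if all are. Moreover, $f_z(U)$ is a multiple of $1/9$ for sites of size three and of $1/4$ for sites of size four.

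A lock is \emph{open at $U$} if $\sum_{z\in Z}g_z^2f_z(U)=\tau$, and \emph{closed} otherwise. For a closed lock,
\begin{equation}\label{eq:margin}
\frac1{36}\le\Big|\tau-\sum_{z\in Z}g_z^2f_z(U)\Big|\le14 .
\end{equation}
The \emph{hub variables} of a lock are its private hubs and the variables in the sites of its outputs.

\subsubsection{The marginal precision matrix of a closed lock}

Fix a lock and a set $U$ that contains none of its hub variables, and let $S$ be the complement of $U$. Let $u\in T$, and let $w$ be a hub or an alive node. Consider the paths that lead from $u$ to $w$ by repeatedly passing to an input, and whose interior nodes are all eliminated. Let $\beta_{uw}$ be the sum over these paths of the product of the weights. Put
\[
F(u)=\{w:\beta_{uw}>0\}.
\]
For an alive node $v\ne r$, let $\hat v$ be the nearest alive node strictly above $v$ if there is one, and let $\hat v=r$ otherwise. In both cases $v\in F(\hat v)$. For $v=r$ we set $F(\hat v)=\emptyset$.

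\begin{lemma}\label{lem:entries}
Suppose that the lock is closed at $U$. Let $v$ be an alive node, and let $w\in F(v)\cup F(\hat v)$ with $w\neq v$.
\begin{enumerate}
\item[(i)] If $w$ is a node, then $|\Theta^S_{vw}|\ge\rho$.
\item[(ii)] If $w$ is a private hub and $v$ lies in a branch, then $|\Theta^S_{vw}|\ge\rho$.
\item[(iii)] If $w$ is an output, $v$ lies in a branch, and some node strictly above $v$ is alive, then $|\Theta^S_{vi}|\ge\rho$ for every variable $i$ in the site of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\Theta=\Theta_\varphi$ and minimize its form in two stages.

\emph{Variables outside the tree.} Let $U'=U\setminus T$. The sum $q_0=\sum_{u\in T}(y_u-\xi_u)^2$ involves only nodes and hub variables, so it contains no variable of $U'$. Outside $q_0$, the only node of $T$ that appears in the form is $r$, and the private hubs appear only through their squares. Minimizing over $U'$ therefore gives
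\[
q_0+\nu\,y_r^2+2y_r\psi+q',
\]
where $q'$ involves no node of $T$, and $\psi$ is a linear form that involves neither nodes of $T$ nor private hubs. Here
\[
\nu=\tau a^2-\gamma^T\Theta_{U'U'}^{-1}\gamma,\qquad \gamma=\Theta_{U'r}.
\]
The keys lie in distinct sites, so $\|\gamma\|^2=a^2\sum_zg_z^2f_z(U)\le15a^2$. By part (a) of the proposition, $\|\Theta_{U'U'}^{-1}-I\|\le20a$. Hence $\nu$ is within $300a^3\le a^2/72$ of $a^2(\tau-\sum_zg_z^2f_z(U))$. By~\eqref{eq:margin},
\begin{equation}\label{eq:nu}
a^2/72\le|\nu|\le1/4 .
\end{equation}

\emph{Nodes of the tree.} For $u\in T$, let $E(u)$ consist of $u$ and the eliminated nodes below $u$ that are joined to it through eliminated nodes. Put
\[
M_u=\sum_w\beta_{uw}y_w,\qquad s_u=\sum_{u'\in E(u)}a^{2\,\mathrm{dist}(u,u')} .
\]
Then $1\le s_u\le\sum_{i\ge0}(2a^2)^i\le2$. The residuals $e_{u'}=y_{u'}-\xi_{u'}$ satisfy
\[
y_u-M_u=\sum_{u'\in E(u)}a^{\mathrm{dist}(u,u')}e_{u'} ,
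\]
and this is their only constraint as the coordinates in $E(u)\setminus\{u\}$ vary. The minimum of $\sum_{u'\in E(u)}e_{u'}^2$ is therefore $(y_u-M_u)^2/s_u$.

The sets $E(u)$, where $u$ is alive or $u=r$, partition $T$. If $r$ is eliminated, we also minimize over $y_r$:
\[
\min_{y_r}\Big\{\frac{(y_r-M_r)^2}{s_r}+\nu y_r^2+2y_r\psi\Big\}
=\mu M_r^2+\frac{2M_r\psi-s_r\psi^2}{1+\nu s_r},\qquad \mu=\frac{\nu}{1+\nu s_r}.
\]
Thus the terms of the marginal form that involve nodes of $T$ are contained in
\begin{equation}\label{eq:marginal}
\sum_{u\in T\cap S}\frac{(y_u-M_u)^2}{s_u}+
\begin{cases}
\nu y_r^2+2y_r\psi,& r\in S,\\[2pt]
\mu M_r^2+2M_r\psi/(1+\nu s_r),& r\in U.
\end{cases}
\end{equation}

\emph{Reading off the entries.} Let $\mu_v=1/s_{\hat v}$ if $\hat v$ is alive, and $\mu_v=\mu$ otherwise. By~\eqref{eq:nu}, $a^2/144\le|\mu_v|\le1$. Define
\begin{equation}\label{eq:entry}
J=-\frac{\beta_{vw}}{s_v}+\mu_v\,\beta_{\hat vv}\,\beta_{\hat vw},
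\end{equation}
omitting the second term if $v=r$. In cases (i) and (ii), $\psi$ does not involve $w$, so~\eqref{eq:marginal} gives $\Theta^S_{vw}=J$. In case (iii), $y_v$ does not multiply $\psi$, so $\Theta^S_{vi}=R_{iw}J$. It suffices to show that $|J|\ge3\rho$.

At least one term of~\eqref{eq:entry} is nonzero. A positive $\beta$ is at least $a^{2h}$ when its endpoint is a node, and at least $a^{2h}b$ in general. So each nonzero term has absolute value at least $(a^2/144)\,a^{4h}b=3\rho$. This settles the case in which only one term is nonzero.

Suppose that both are nonzero. Then $w$ is not a node, since the path from $\hat v$ to a node of $F(v)$ passes through the alive node $v$. So $w$ is a hub and $v$ lies in a branch. We have $\beta_{vw}\ge a^hb$, and the unique leaf of this branch labeled $w$ is $v$ or lies below $v$. The paths counted in $\beta_{\hat vw}$ avoid $v$, so they run through other branches. Thus $\hat v$ has height $h+i$ for some $i\ge1$, and
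\[
\beta_{\hat vw}\le2^ia^{h+i}b\le2a^{h+1}b .
\]
Since $\beta_{\hat vv}\le a$, we obtain $|J|\ge(1/2-2a^2)\,a^hb\ge3\rho$.
\end{proof}

\subsubsection{Every lock must open}

\begin{lemma}\label{lem:open}
Let $K\ge2D+3$ and let $\pi$ be $(D,\rho)$-sparse. Fix a lock, and let $v_{t^*}$ be the first of its hub variables in $\pi$. Then the lock is open at $U_t$ for some $t\le t^*$.
\end{lemma}

\begin{proof}
Suppose that it is closed at $U_t$ for all $t\le t^*$. Then Lemma~\ref{lem:entries} applies at each of these times. Call a connected component of the eliminated nodes of $T$ a \emph{hole}. The \emph{frontier} of a hole consists of the hubs and alive nodes that are inputs of its nodes.

Suppose that a node $v=v_t$ is eliminated at a time $t<t^*$. The frontier of the resulting hole that contains $v$ is a subset of $(F(v)\cup F(\hat v))\setminus\{v\}$, where these sets are computed at $U_t$. Sparsity of $\pi$ then has two consequences, valid at all times up to $t^*$.
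\begin{enumerate}
\item[(A)] The frontier of each hole contains at most $D$ nodes. This follows from Lemma~\ref{lem:entries}(i), applied at the time when the last node of the hole was eliminated.
\item[(B)] Each branch contains an alive node. Otherwise, eliminating its last node would have produced a frontier containing all the hubs. At least $K-2>D$ of them are private, contradicting Lemma~\ref{lem:entries}(ii).
\end{enumerate}

Now consider $U_{t^*}$. Let $w$ be the hub associated with $v_{t^*}$, which is either $v_{t^*}$ itself or the output in its site. In each branch we find an alive node $v$ with $w\in F(v)\cup F(\hat v)$. Follow the path from the leaf labeled $w$ up to the top of the branch.
\begin{itemize}
\item If this path contains an alive node, let $v$ be the lowest one. Then $w\in F(v)$.
\item Otherwise, let $v$ be a highest alive node of the branch, which exists by (B). Both $v$ and $w$ are in the frontier of the hole containing the top of the branch, so $w\in F(\hat v)$.
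\end{itemize}
This gives $K$ distinct nodes. If one of them has no alive node strictly above it, then it lies in the frontier of the hole containing $r$. By (A), there are at most $D$ such nodes. For each of the others, Lemma~\ref{lem:entries}(ii) or (iii) gives $|\Theta^{S_{t^*}}_{v\,v_{t^*}}|\ge\rho$. There are at least $K-D>D$ of them, which contradicts sparsity.
\end{proof}

\subsubsection{Decoding the assignment}

Let $\pi$ be $(D,\rho)$-sparse, and consider a Boolean variable with literals $\ell,\bar\ell$. By Lemma~\ref{lem:open}, its lock is open at a time when $\sigma^*_\ell$ and $\sigma^*_{\bar\ell}$ are still completely alive. At that time its two keys satisfy $f+f'=1$, where one summand is a multiple of $1/9$ and the other is a multiple of $1/4$. Hence $\{f,f'\}=\{0,1\}$. One of $\sigma_\ell,\sigma_{\bar\ell}$ is then completely eliminated and the other is completely alive. We conclude:
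\begin{equation}\label{eq:false}
\text{if $\ell$ is false under $A(\pi)$, then $\sigma_\ell$ is completely eliminated before any variable of $\sigma^*_\ell$.}
\end{equation}

Now take a clause with $k$ literals and a time at which its lock is open. Write $f_\ell$ and $f_\ell^*$ for the values of its keys in $\sigma_\ell$ and $\sigma_\ell^*$. Then
\[
\sum_\ell f_\ell+4\sum_\ell f^*_\ell=5k-1 .
\]
Every $f^*_\ell$ is positive, since otherwise the left side is at most $5k-4$. If all literals of the clause were false, \eqref{eq:false} would give $f_\ell=1$ for all of them, and so $\sum_\ell f_\ell^*=k-1/4$. This is impossible, because each $f^*_\ell$ is a multiple of $1/9$. Hence $A(\pi)$ satisfies every clause. \qed

\subsection{From sparsity to total variation distance}\label{app:tv}

In this subsection, $P=\N(0,\Theta^{-1})$ has $N$ variables, the eigenvalues of $\Theta$ lie in $[1/2,2]$, and $0<\rho\le1$. We put $\varepsilon=\rho/72$.

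\begin{lemma}\label{lem:single}
Let $\G$ have in-degree at most $D$. If some elimination order of $\G$ is not $(D,\rho)$-sparse for $\Theta$, then $\Delta(P,\G)\ge\varepsilon$.
\end{lemma}

\begin{proof}
There are a variable $v=v_t$ and a variable $w\in B:=S_t\setminus\{v\}$ such that $|\Theta^{S_t}_{vw}|\ge\rho$ and $w$ is not a parent of $v$. Let $Q\in\mathcal{M}(\G)$. Its marginal on $S_t$ is $Q_B\,Q_v$, and $Q_v$ does not depend on $x_w$. Write $P_v$ for the conditional law of $X_v$ given $X_B$ under $P$. By the triangle inequality,
\[
\E_P\,\TV\big(P_v(\cdot\mid X_B),Q_v(\cdot\mid X_B)\big)
\le\TV(P_{S_t},Q_{S_t})+\TV(Q_B,P_B)\le2\,\TV(P,Q).
\]
Obtain $X'_B$ from $X_B$ by resampling the coordinate $w$ given $X_{B\setminus\{w\}}$. Then $X_B'$ has the same law as $X_B$ and gives the same value of $Q_v$. Hence
\begin{equation}\label{eq:resample}
\E\,\TV\big(P_v(\cdot\mid X_B),P_v(\cdot\mid X'_B)\big)\le4\,\TV(P,Q).
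\end{equation}
These two normal laws have the same variance. Their standardized means differ by
\[
|\Theta^{S_t}_{vw}|\,|X_w-X'_w|\big/\sqrt{\Theta^{S_t}_{vv}} .
\]
The difference $X_w-X_w'$ is centered normal with variance $2/\Theta^B_{ww}\ge1$. So with probability at least $1/2$, the standardized means differ by at least $\rho/(2\sqrt2)\ge\rho/3$. The function $s\mapsto\TV(\N(0,1),\N(s,1))$ is increasing for $s\ge0$ and is at least $s/3$ on $[0,1]$. The left side of~\eqref{eq:resample} is therefore at least $\rho/18$.
\end{proof}

We amplify the distance by taking independent copies. Some care is needed, because the fitted DAG may have edges between different copies.

\begin{lemma}\label{lem:product}
Let $\G$ be a DAG of in-degree at most $D\ge1$ on the variables of $P^{\otimes M}$, and let $\pi$ be an elimination order of $\G$. Suppose that the order induced by $\pi$ on each copy fails to be $(D,\rho)$-sparse. Then
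\[
\Delta(P^{\otimes M},\G)\ge1-\exp\Big(-\frac{\varepsilon^2M}{12ND}\Big).
\]
\end{lemma}

\begin{proof}
Join two copies if $\G$ has an edge between them. This graph has average degree at most $2ND$. By Tur\'an's theorem it has an independent set $\mathcal{C}$ of size at least $M/(2ND+1)\ge M/(3ND)$. Let $I$ be the set of variables in these copies.

Let $Q\in\mathcal{M}(\G)$ and $X\sim P^{\otimes M}$. Let $P_v$ be the conditional density of $X_v$ given the variables that follow $v$ in $\pi$, and let $L_v=Q_v/P_v$, evaluated at $X$. By the Cauchy--Schwarz inequality, the conditional expectation of $L_v^{1/2}$ given the variables that follow $v$ is at most $1$. Integrating the variables in the order $\pi$ gives
\[
\E\prod_{v\notin I}L_v^{1/2}\le1 .
\]

Next, condition on the variables outside $I$. For a copy in $\mathcal{C}$, the product of its factors $P_v$ is the density of $P$. The product of its factors $Q_v$ involves no other copy in $\mathcal{C}$, and is a density that factorizes over the induced subgraph of $\G$. By Lemma~\ref{lem:single}, these two densities are at distance at least $\varepsilon$. Independence of the copies and~\eqref{eq:standard} give
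\[
\E\prod_{v\in I}L_v^{1/2}\le(1-\varepsilon^2)^{|\mathcal{C}|/2}.
\]
Finally, we use $\min(1,s)\le s^{1/4}$ and apply the Cauchy--Schwarz inequality to the products over $I$ and its complement:
\[
1-\TV(P^{\otimes M},Q)=\E\min\Big(1,\prod_vL_v\Big)\le\E\prod_vL_v^{1/4}\le(1-\varepsilon^2)^{|\mathcal{C}|/4}.
\]
The claim follows from $1-\varepsilon^2\le e^{-\varepsilon^2}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sqrt}}\label{app:main}

Fix $j\ge15$ with $10\cdot2^{-j}\le\delta$, and take $D=K/4$. Since $a^h=K^{-j}$, equation~\eqref{eq:params} gives
\[
\varepsilon=\frac{\rho}{72}=\frac{a^3K^{-4j-1}}{31104}.
\]
So there is a constant $K_0\ge16$, depending only on $j$, such that $\varepsilon\ge K^{-4j-2}$ for all $K\ge K_0$. For these $K$ we also have $K\ge2D+3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the least power of two with $K\ge\max(m,K_0)$, so that $N\le4K^3$. Let $M=K^{8j+10}$. The reduction outputs the precision matrix of $P=P_\varphi^{\otimes M}$, which has dimension $p=MN\le K^{8j+14}$. This takes polynomial time. Put $c=1/(16j+28)$. Then
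\[
p^c\le\sqrt K\le D,\qquad \frac{\varepsilon^2M}{12ND}\ge\frac{K^2}{12}\ge p^c .
\]
The spectral bound follows from Proposition~\ref{prop:reduction}(a). If $\varphi$ is satisfiable, then (i) holds by part (b). Part (c) and Lemma~\ref{lem:product} give the following statement.
\begin{quote}
$(\ast)$\quad Let $\G$ have in-degree at most $p^c$ and satisfy $\Delta(P,\G)<1-\exp(-p^c)$. Then every elimination order of $\G$ induces, on at least one copy, an order $\pi$ for which $A(\pi)$ satisfies $\varphi$.
\end{quote}
In particular, (ii) holds if $\varphi$ is unsatisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $K$ be the least power of two with $K\ge\max(m^{1/\alpha},8^{1/\alpha},K_0)$, and output $\Theta_\varphi$. Then $K^2\le p\le4K^{2+\alpha}$, so
\[
p^{1/2-\alpha}\le2K^{1-\alpha}\le D,\qquad \varepsilon\ge p^{-2j-1}.
\]
If $\varphi$ is satisfiable, then (i) holds. Otherwise, no order is $(D,\rho)$-sparse, and Lemma~\ref{lem:single} gives (ii$'$) with $C=2j+1$.
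\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:learn} and~\ref{cor:score}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:learn}]
Given $\varphi$, construct $P$ as in the proof of Theorem~\ref{thm:main}, enlarging $K_0$ if necessary. Its precision matrix is rational and well conditioned. Polynomially many rounded samples can therefore be simulated in polynomial time, with total variation error at most $1/10$. Run the algorithm on these samples, stopping it at its time bound. If it returns a DAG, compute an elimination order and the assignment induced on each copy. Accept if one of these assignments satisfies $\varphi$.

An unsatisfiable formula is never accepted. If $\varphi$ is satisfiable, then $P\in\mathcal{P}_p$, and by $(\ast)$ we accept with probability at least $2/5$. Repeating the procedure shows that $\mathrm{NP}\subseteq\mathrm{RP}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:score}]
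Let $\Sigma=\Theta^{-1}$. With probability $1-o(1)$, the sample covariance matrix satisfies $(1-\zeta)\Sigma\preceq\hat\Sigma\preceq(1+\zeta)\Sigma$, where $\zeta=O(\sqrt{p/n})=O(p^{-3/2})$~\cite[Theorem 4.6.1]{V18}. A residual variance is a minimum of the quadratic form of the covariance matrix. So on this event every $\hat\sigma^2_v(\G)$ is within a factor $1\pm\zeta$ of its population value.

Let $P_\G=\prod_vP(x_v\mid x_{\Pa_v(\G)})\in\mathcal{M}(\G)$. Then
\[
\KL(P\|P_\G)=\frac12\sum_v\log\mathrm{Var}(X_v\mid X_{\Pa_v(\G)})-\frac12\log\det\Sigma .
\]
Uniformly in $\G$, it follows that
\[
s_n(\G)=-\tfrac12\log\det\Sigma-\KL(P\|P_\G)-\lambda^2|\G|+o(1).
\]
A generating DAG of in-degree at most $8$ has zero divergence and penalty at most $8$. Any DAG whose score is within $p^c/2$ of the maximum therefore has $\KL(P\|P_\G)\le p^c/2+8+o(1)$. By~\eqref{eq:standard}, it satisfies $\Delta(P,\G)<1-\exp(-p^c)$ for large $p$. Corollary~\ref{cor:learn} now applies.
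\end{proof}

\end{document}
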